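\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mdframed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}

\title{Entrywise Low-Rank Approximation via Greedy Row Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entrywise low-rank approximation asks for a matrix of rank at most $k$ that is closest to a given matrix in the entrywise $\ell_p$ norm. Anderson, Bakshi, and Hopkins recently obtained a polynomial-time approximation scheme for fixed $k$ and even $p>2$ by rounding a hierarchy of convex relaxations. We give a short, elementary proof of their theorem. A greedy argument shows that a nearly optimal right factor can be recovered from $\poly(k/\eps)$ weighted rows, and the algorithm tries all possibilities for these rows. The argument uses only Cramer's rule and Clarkson's inequality. The algorithm is deterministic and also handles odd $p$, which they left open. We also give a short proof of their additive approximation for matrix $p\to q$ norms.
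\end{abstract}

\section{Introduction}

We give elementary proofs of the two algorithmic results of Anderson, Bakshi, and Hopkins~\cite{ABH26}. Our main subject is their approximation scheme for entrywise low-rank approximation.

\paragraph{Entrywise Low-Rank Approximation.}
For $A\in\R^{n\times d}$ and a target rank $k\ge 1$, the $\ell_p$ \emph{low-rank approximation} (LRA) problem has optimal value
\[
\OPT=\min_{\rank(B)\le k}\|A-B\|_p^p,\qquad\text{where}\qquad \|A-B\|_p^p=\sum_{i,j}|A_{ij}-B_{ij}|^p .
\]
The singular value decomposition solves the case $p=2$. Chierichetti et al.~\cite{CGK17} gave a $(k+1)$-approximation for all $p\ge1$. Ban et al.~\cite{BBB19} gave a polynomial-time approximation scheme (PTAS) for $0<p<2$ and a $(3+\eps)$-approximation for $p>2$. The first PTAS beyond $p=2$ is the randomized algorithm of~\cite{ABH26} for even $p$ (see Table~\ref{tab:lra}). We prove their theorem in the following stronger form.

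\begin{theorem}\label{thm:main}
Fix an integer $p\ge2$. There is a deterministic algorithm that, given $k\ge1$, $\eps\in(0,1]$, and $A\in\Z^{n\times d}$ with entries bounded in magnitude by an integer $M\ge2$, returns $U\in\R^{n\times k}$ and $V\in\R^{d\times k}$ with
\[
\|A-UV^\top\|_p^p\le(1+\eps)\cdot\OPT .
\]
Its running time is $(ndM/\eps)^{O_p(k^{p+3}/\eps^{p+1})}$, which is $(ndM)^{\poly(k/\eps)}$.
\end{theorem}

Taking $p$ even and $M=\poly(nd)$ gives Theorem~1.1 of~\cite{ABH26}. Taking $M=2^b$ gives their bound for $b$-bit entries.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lccc@{}}
\toprule
Reference & Range of $p$ & Approx.\ factor & Running time\\
\midrule
\cite{CGK17} & $p\ge1$ & $k+1$ & $d^k\poly(nd)$\\
\cite{BBB19} & $0<p<2$ & $1+\eps$ & $(nd)^{\poly(k/\eps)}$\\
\cite{BBB19} & $p>2$ & $3+\eps$ & $(nd)^{\poly(k/\eps)}$\\
\cite{ABH26} & even $p$ & $1+\eps$ & $(nd)^{\poly(k/\eps)}$\\
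This work & integer $p\ge2$ & $1+\eps$ & $(nd)^{\poly(k/\eps)}$\\
\bottomrule
\end{tabular}
\caption{Algorithms with output rank at most $k$, for fixed $p$ and polynomially bounded integer entries. Factors refer to $\|A-B\|_p$.}
\label{tab:lra}
\end{table}

The proof in~\cite{ABH26} starts from the solution of~\cite{BBB19}. It locates an optimum nearby using identifiability and residual balancing lemmas, solves a relaxation of degree $\poly(k/\eps)$, and rounds it using a heavy-tailed pinning lemma. We replace all of these steps by the single lemma below. What remains is a routine discretization and ordinary $\ell_p$ regression.

\paragraph{A Greedy Coreset Lemma.}
Let $a_i$ and $u_i$ be the rows of $A$ and $U$, written as column vectors, so that $\|A-UV^\top\|_p^p=\sum_i\|a_i-Vu_i\|_p^p$. The lemma says that fitting $V$ to a few suitably weighted rows fits every row almost as well as a prescribed solution $V^*$ does.

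\begin{lemma}[Greedy Coreset Lemma]\label{lem:coreset}
Let $p\ge2$ and $\delta\in(0,1]$. Suppose that $a_i\in\R^d$, $u_i\in\R^k$, $\rho_i>0$, and $V^*\in\R^{d\times k}$ satisfy $\|a_i-V^*u_i\|_p\le\rho_i$ for all $i\in[n]$. For a multiset $S$ of elements of $[n]$, define
\[
F_S(V)=\sum_{i\in S}\frac{\|a_i-Vu_i\|_p^p}{\rho_i^p},\qquad m(S)=\min_{V\in\R^{d\times k}}F_S(V).
\]
Then there is a multiset $S$ of size at most $3(2k/\delta)^{p+1}$ such that every $V$ with $F_S(V)\le m(S)+1$ satisfies
\[
\|a_i-Vu_i\|_p\le(1+2\delta)\,\rho_i\qquad\text{for all } i\in[n].
\]
\end{lemma}

The closest earlier result is due to Woodruff and Yasuda~\cite{WY24}. For $p>2$, they show that $\widetilde O(k^{p/2}/\eps^p)$ weighted rows preserve $\sum_i\|a_i-Vu_i\|_p^p$ within a factor $1\pm\eps$ for all $V$. Their coresets are smaller than ours. With rounded weights they could also be used in our enumeration, a consequence we have not seen recorded. That route, however, rests on the analysis of Lewis weight sampling and active $\ell_p$ regression, whereas Lemma~\ref{lem:coreset} has a half-page proof with no probability.

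\paragraph{Matrix $p\to q$ Norms.}
The second result of~\cite{ABH26} concerns $\|A\|_{p\to q}=\max_{x\ne0}\|Ax\|_q/\|x\|_p$. It too can be proved without a hierarchy.

\begin{theorem}\label{thm:pq}
Fix $p$ and $q$ such that $q$ and $p^*=p/(p-1)$ are positive even integers. There is a deterministic algorithm that, given a rational $n\times d$ matrix $A$ and $\eps\in(0,1]$, returns $x\neq0$ with
\[
\frac{\|Ax\|_q^q}{\|x\|_p^q}\ \ge\ \|A\|_{p\to q}^q-\eps\sum_{i\le n}\|a_i\|_{p^*}^q .
\]
Its running time is $(2n+1)^{O(p^*q^2/\eps^2)}$ times a polynomial in the input length.
\end{theorem}

The exponent in~\cite{ABH26} is $O(\eps^{-4q})$. We claim no new technique for Theorem~\ref{thm:pq}: the proof applies the covering-net method of Brand\~ao and Harrow~\cite{BH15} to $A^\top$. It appears in Section~\ref{sec:pq} and is independent of the rest of the paper.

\section{Technical Overview}

\paragraph{From Coresets to a PTAS.}
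Apply Lemma~\ref{lem:coreset} to an optimal factorization, with $\rho_i$ the error on row $i$. We do not know this factorization, but $F_S$ is determined by just $\poly(k/\eps)$ triples $(i,u_i,\rho_i)$. After rounding to a grid, we can enumerate them. For the correct guess, minimizing $F_S$ gives a good $V$, and $U$ is then found row by row. This outer loop and its discretization follow the ``guess a sketch'' approach of~\cite{RSW16,BBB19}.

\paragraph{Choosing the Rows.}
Rescale each row so that its optimal error is at most $1$, and choose a maximum-volume basis among the rescaled $u_i$. We call these rows \emph{anchors}. This step comes from~\cite{CGK17}, where interpolating the anchors exactly gives the factor $k+1$.

We use the anchors differently: we put many copies of them in $S$. By uniform convexity of $\ell_p$, all near-minimizers of $F_S$ then nearly agree on the anchors, and hence on every row. So it is enough that each row be fit well by \emph{some} near-minimizer, which may depend on the row. To arrange this, we keep adding rows that raise $m(S)$ by more than $1+\delta$. The process stops quickly because $V^*$ pays at most $1$ per row.

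Greedy selection against a bounded potential is familiar from coresets for enclosing balls~\cite{BHI02,BC03} and from dimension-free Helly theorems~\cite{ABMT20}, which Ivanov~\cite{Iva24} extended to uniformly convex spaces. The repeated anchors play the role of the regularizer in stability arguments from learning theory~\cite{BE02}.

\section{Preliminaries}

Sizes of multisets, and sums over them, count multiplicity. We write $S+i$ for $S$ with one more copy of $i$. The minima defining $\OPT$ and $m(S)$ are attained, since each is the $p$th power of the distance from a point to a closed set in finite dimension. We use three standard facts.

\begin{fact}[Maximum-Volume Basis]\label{fact:volume}
If $x_1,\dots,x_n$ span a real vector space of dimension at most $k$, then there is $I\subseteq[n]$ with $|I|\le k$ such that every $x_i$ is a linear combination of $(x_j)_{j\in I}$ with coefficients in $[-1,1]$.
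\end{fact}
\begin{proof}
Identify the span with $\R^r$, and choose $r$ of the vectors whose determinant has the largest magnitude. By Cramer's rule, each coefficient is another determinant of $r$ of the vectors divided by this one.
\end{proof}

\begin{fact}[Clarkson's Inequality~\cite{Cla36}]\label{fact:clarkson}
For $p\ge2$ and $x,y\in\R^d$,
\[
\Big\|\frac{x+y}2\Big\|_p^p+\Big\|\frac{x-y}2\Big\|_p^p\le\frac{\|x\|_p^p+\|y\|_p^p}2 .
\]
\end{fact}
\begin{proof}
It suffices to treat $d=1$. The function $t^{p/2}$ is superadditive on $[0,\infty)$, so the left side is at most $\big(\frac{x^2+y^2}{2}\big)^{p/2}$. By convexity of the same function, this is at most the right side.
\end{proof}

\begin{fact}[$\ell_p$ Regression]\label{fact:regression}
Fix an integer $p\ge1$. Given a rational matrix $C$ and a rational vector $y$, one can compute in deterministic polynomial time a rational $x$ with $\|Cx-y\|_p^p\le\min_z\|Cz-y\|_p^p+1$.
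\end{fact}

This is convex minimization over a ball by the ellipsoid method~\cite[Theorem~4.3.13]{GLS88}. To obtain the ball, discard dependent columns of $C$. The minimizer $z$ satisfies $\|Cz\|_p\le2\|y\|_p$, so by Cramer's rule its norm is at most $2^{\poly(\text{input length})}$.

\section{Proof of the Greedy Coreset Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:coreset}]
Dividing $a_i$ and $u_i$ by $\rho_i$, we may assume that every $\rho_i$ equals $1$. Then for every multiset $S$,
\begin{equation}\label{eq:budget}
0\le m(S)\le F_S(V^*)\le|S| .
\end{equation}

\emph{Construction.}
Let $I$ be the set given by Fact~\ref{fact:volume} for $u_1,\dots,u_n$, and let $\lambda=\lceil2(2k/\delta)^p\rceil$. Start with $S$ consisting of $\lambda$ copies of each element of $I$. While some $i\in[n]$ has $m(S+i)>m(S)+1+\delta$, add a copy of $i$ to $S$. After $T$ additions, \eqref{eq:budget} gives
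\[
(1+\delta)T\le m(S)\le k\lambda+T ,
\]
so $T\le k\lambda/\delta$. The process therefore stops with $|S|\le 2k\lambda/\delta\le3(2k/\delta)^{p+1}$.

\emph{Correctness.}
Suppose $F_S(V)\le m(S)+1$. Fix $i\in[n]$, and let $W$ minimize $F_{S+i}$. Since the process has stopped,
\[
F_S(W)+\|a_i-Wu_i\|_p^p\le m(S)+1+\delta .
\]
The first term is at least $m(S)$ and the second is nonnegative. Hence
\begin{equation}\label{eq:W}
\|a_i-Wu_i\|_p\le1+\delta\qquad\text{and}\qquad F_S(W)\le m(S)+2 .
\end{equation}
Apply Fact~\ref{fact:clarkson} to $a_j-Vu_j$ and $a_j-Wu_j$, and sum over $j\in S$:
\[
2^{-p}\sum_{j\in S}\|(V-W)u_j\|_p^p\le\frac{F_S(V)+F_S(W)}2-F_S\Big(\frac{V+W}2\Big)\le (m(S)+2)-m(S)=2 .
\]
Each $j\in I$ occurs at least $\lambda$ times in $S$, so $\|(V-W)u_j\|_p\le2(2/\lambda)^{1/p}\le\delta/k$ for $j\in I$. Since $u_i$ is a combination of at most $k$ such vectors $u_j$ with coefficients in $[-1,1]$, we get $\|(V-W)u_i\|_p\le\delta$. Together with \eqref{eq:W}, this gives $\|a_i-Vu_i\|_p\le1+2\delta$.
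\end{proof}

\section{PTAS for Entrywise LRA}

We now prove Theorem~\ref{thm:main}. Throughout this section, set
\[
\delta=\frac1{\lceil6p/\eps\rceil},\qquad s=3(2k/\delta)^{p+1},\qquad H=ndM,\qquad \gamma=\frac{\delta}{3H^{k+3}},
\]
and let $\Sigma$ be the set of integer multiples of $\gamma$ in $[-2H,2H]$.

\begin{mdframed}
\begin{algorithm}[$\ell_p$ LRA by Enumerating Coresets]\label{alg:lra}\mbox{}
\begin{description}
\item[Input:] $A\in\Z^{n\times d}$, a rank $k$, and an accuracy $\eps\in(0,1]$.
\item[Operations:]\mbox{}
\begin{enumerate}
\item If $\rank(A)\le k$, return an exact factorization found by Gaussian elimination.
\item For every multiset $L$ of at most $s$ triples $(i,u,\rho)\in[n]\times\Sigma^k\times\Sigma$ with $\rho>0$:
\begin{enumerate}
\item Use Fact~\ref{fact:regression} to find $V$ minimizing $\sum_{(i,u,\rho)\in L}\|a_i-Vu\|_p^p/\rho^p$ up to additive error $1$.
\item For each $i\in[n]$, take as row $i$ of $U$ a vector $u\in\Sigma^k$ minimizing $\|a_i-Vu\|_p^p$, found by exhaustive search.
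\end{enumerate}
\end{enumerate}
\item[Output:] A pair $(U,V)$ from step 2 for which $\|A-UV^\top\|_p^p$ is smallest.
\end{description}
\end{algorithm}
\end{mdframed}

\subsection{Discretization}

We first check that the grid contains a nearly optimal left factor, together with bounds on its row errors. The argument is standard, and the lower bound on $\OPT$ in it is also used in~\cite{BBB19,ABH26}.

\begin{lemma}\label{lem:grid}
If $\rank(A)>k$, then there are $V^*\in\R^{d\times k}$, vectors $u_i\in\Sigma^k$, and positive $\rho_i\in\Sigma$ such that $\|a_i-V^*u_i\|_p\le\rho_i$ for all $i\in[n]$, and $\sum_i\rho_i^p\le(1+\delta)^p\cdot\OPT$.
\end{lemma}

\begin{proof}
Let $B$ be an optimal matrix, with rows $b_i$, and let $\Delta=\|A-B\|_p=\OPT^{1/p}$. Note that $k<\min(n,d)$. We claim that
\begin{equation}\label{eq:opt}
H^{-k-1}\le\Delta\le H .
\end{equation}
The upper bound holds because $\Delta\le\|A\|_p\le H$. For the lower bound, take a nonsingular $(k+1)\times(k+1)$ submatrix $A'$ of $A$. Its singular values are at most $(k+1)M\le H$, and their product is $|\det A'|\ge1$, so the smallest is at least $H^{-k}$. The corresponding submatrix $B'$ of $B$ is singular. Thus $A'-B'$ has spectral norm at least $H^{-k}$, and so has an entry of magnitude at least $H^{-k}/(k+1)\ge H^{-k-1}$. This proves \eqref{eq:opt}.

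By Fact~\ref{fact:volume}, we can write $b_i=V^*z_i$ with $z_i\in[-1,1]^k$, where each column of $V^*$ is zero or a row of $B$. These columns have $\ell_p$ norm at most $\|A\|_p+\Delta\le2H$. Round the entries of $z_i$ toward zero to obtain $u_i\in\Sigma^k$. Let $\rho_i$ be the least positive multiple of $\gamma$ that is at least $\|a_i-V^*u_i\|_p$. Then
\[
\rho_i\le\|a_i-b_i\|_p+\|V^*(z_i-u_i)\|_p+\gamma\le\|a_i-b_i\|_p+3kH\gamma .
\]
By the triangle inequality, the bound $nk\le H$, and \eqref{eq:opt},
\[
\Big(\sum_i\rho_i^p\Big)^{1/p}\le\Delta+3nkH\gamma\le\Delta+\delta H^{-k-1}\le(1+\delta)\Delta .
\]
In particular $\rho_i\le2H$, so $\rho_i\in\Sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
If $\rank(A)\le k$, the output of Algorithm~\ref{alg:lra} is exact. Otherwise, take $V^*$, $u_i$, and $\rho_i$ from Lemma~\ref{lem:grid}, and let $S$ be the multiset that Lemma~\ref{lem:coreset} provides for them. Since $|S|\le s$, some iteration has $L=\{(i,u_i,\rho_i):i\in S\}$. In that iteration, step 2(a) finds $V$ with $F_S(V)\le m(S)+1$, and step 2(b) considers $u_i$ as a candidate for row $i$. Therefore
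\[
\|A-UV^\top\|_p^p\le\sum_i\|a_i-Vu_i\|_p^p\le(1+2\delta)^p\sum_i\rho_i^p\le e^{3p\delta}\cdot\OPT\le(1+\eps)\cdot\OPT ,
\]
where the last step uses $3p\delta\le\eps/2$ and $\eps\le1$. The output is at least as good as this pair.

For the running time, $|\Sigma|=O(H^{k+4}/\delta)$, so there are at most $(n|\Sigma|^{k+1}+1)^s=(H/\delta)^{O(k^2s)}$ iterations. Each takes $\poly(n,d,s,|\Sigma|^k)$ bit operations. All costs are rational because $p$ is an integer, so they can be compared exactly. Substituting $\delta$ and $s$ gives the stated bound.
\end{proof}

\section{Additive Approximation for $p\to q$ Norms}\label{sec:pq}

We use Maurey's sampling lemma~\cite{Pis81} and include its proof.

\begin{lemma}[Maurey]\label{lem:maurey}
Let $r\ge2$, let $P\subseteq\R^d$ be a finite subset of the $\ell_r$ unit ball, and let $\mu$ lie in the convex hull of $P$. For every integer $N\ge1$, some average $w$ of $N$ elements of $P$, with repetition allowed, satisfies $\|w-\mu\|_r\le2\sqrt{r/N}$.
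\end{lemma}
\begin{proof}
Let $X_1,\dots,X_N\in P$ be independent with mean $\mu$, and let $\sigma_t$ be independent uniform signs. Symmetrization, Khintchine's inequality $\E|\sum_t\sigma_tc_t|^r\le(r\sum_tc_t^2)^{r/2}$, and the power mean inequality give
\begin{align*}
\E\Big\|\sum_t(X_t-\mu)\Big\|_r^r
&\le2^r\,\E\Big\|\sum_t\sigma_tX_t\Big\|_r^r
\le(2\sqrt r)^r\,\E\sum_j\Big(\sum_tX_{tj}^2\Big)^{r/2}\\
&\le(2\sqrt r)^rN^{r/2-1}\,\E\sum_t\|X_t\|_r^r\le(2\sqrt{rN})^r .
\end{align*}
Fix an outcome that meets this bound and let $w=\frac1N\sum_tX_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pq}]
Let $r=p^*$ and $K=(\sum_i\|a_i\|_r^q)^{1/q}$. H\"older's inequality gives $\|A\|_{p\to q}\le K$. We may assume $A\ne0$ and discard its zero rows. Compute rationals $c_i$ with $\|a_i\|_r\le c_i\le2\|a_i\|_r$, and set
\[
P=\{0\}\cup\{\pm a_i/c_i: i\in[n]\},\qquad N=\lceil64rq^2/\eps^2\rceil .
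\]
For each average $w$ of $N$ elements of $P$, form the candidate $x=(w_j^{r-1})_{j\le d}$, or $x=e_1$ if $w=0$. In both cases $\langle w,x\rangle=\|w\|_r\|x\|_p$. Among these at most $(2n+1)^N$ candidates, return one maximizing $\|Ax\|_q/\|x\|_p$. The $qr$-th power of this ratio is rational, so comparisons are exact.

By duality there is $y$ with $\|y\|_{q/(q-1)}=1$ such that $g=A^\top y=\sum_iy_ia_i$ has $\|g\|_r=\|A\|_{p\to q}$. H\"older's inequality gives $\sum_i|y_i|c_i\le2K$, so $g/(2K)$ lies in the convex hull of $P$. By Lemma~\ref{lem:maurey}, some enumerated $w$ has $\|2Kw-g\|_r\le\eps K/(2q)$. Its candidate $x$, scaled so that $\|x\|_p=1$, satisfies
\[
\|Ax\|_q\ge\langle y,Ax\rangle=\langle g,x\rangle\ge2K\|w\|_r-\frac{\eps K}{2q}\ge\|A\|_{p\to q}-\frac{\eps K}{q} .
\]
Since $t^q$ is $qK^{q-1}$-Lipschitz on $[0,K]$, we conclude that $\|Ax\|_q^q\ge\|A\|_{p\to q}^q-\eps K^q$.
\end{proof}

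\end{document}
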